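\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\meas}{meas}

\title{On the Erd\H{o}s discrepancy of sequences of nearly constant modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how slowly the sums of a real sequence along homogeneous arithmetic progressions can grow if the sequence stays away from zero. Erd\H{o}s conjectured that, for a sequence of signs, some progression in $[1,N]$ always has a sum of order at least $\log N$. The smaller order $\sqrt{\log N}$ is known to be attained by unit vectors in an infinite-dimensional Hilbert space. We construct a real sequence with $|f(n)|\geq 1$ and $|f(n)|\to1$ whose sums are at most $(\log N)^{1/2+o(1)}$. The sequence is assembled from periodic pieces, and for such pieces we prove that the exponent $1/2$ is optimal. The case of exact signs remains open.
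\end{abstract}

\maketitle

\section{Introduction}

The sums of a sequence along the homogeneous arithmetic progressions $d,2d,\dots,td$ are a classical subject in discrepancy theory. Erd\H{o}s \cite{erd57} asked whether they are unbounded for every sequence of signs, and Tao \cite{tao} proved that they are. Tao's theorem needs only a lower bound on the size of the terms: it holds for every sequence $f$ in a Hilbert space with $\|f(n)\|\geq1$ for all $n$ (\cite[Section 2]{tao}).

The rate of growth is much less understood. Write $D(f,N)$ for the largest modulus of a sum over a homogeneous progression contained in $[1,N]$. Borwein, Choi and Coons \cite{bcc} studied the completely multiplicative sequences of signs obtained by filling in the zeros of a quadratic character. These have $D(f,N)$ of order $\log N$, and Erd\H{o}s conjectured that $D(f,N)\gg\log N$ for every sequence of signs (\cite{erd64}; see also \cite{blo}). In a Hilbert space one can do better. If $\chi$ is the non-principal character modulo $3$ and $e_0,e_1,\dots$ are orthonormal, then $f(3^an)=\chi(n)e_a$, $3\nmid n$, gives the order $\sqrt{\log N}$. Replacing the vectors $e_a$ by signs brings back the order $\log N$. After presenting these examples, Tao \cite[Examples 1.4--1.6]{tao} left open whether a scalar sequence can have significantly slower growth than $\log N$. We know of no published scalar example, bounded away from zero, with $D(f,N)=o(\log N)$.

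In this paper we show that scalar sequences attain the Hilbert space exponent. There is a real sequence $f$ with
\[
|f(n)|\geq1,\qquad |f(n)|\to1,\qquad D(f,N)\leq(\log N)^{1/2+o(1)}.
\]
So the logarithmic lower bound is false under the hypothesis of Tao's theorem, even for a sequence which differs from a sequence of signs by $o(1)$. The result has two limitations. It does not decide Erd\H{o}s's conjecture for exact signs, although it shows that a proof of that conjecture cannot tolerate an error $o(1)$ in the terms. Also, it concerns progressions inside $[1,N]$, as the conjecture does, whereas the examples above obey their bounds for all progressions of length at most $N$.

Our sequence is built from periodic ones of the form
\[
\psi_{p_0}(n)+z\psi_{p_1}(n)+z^2\psi_{p_2}(n)+\cdots,
\]
where $z$ is small, $p_0<p_1<\cdots$ are the primes of a fixed range which do not divide $n$, and $\psi_p$ is a pattern of signs modulo $p$. If $z=0$, every prime of the range can contribute a full character sum to the discrepancy. The small terms replace this contribution by an average of character sums, whose lengths are governed by a random product of primes. We show that almost all of these averages are negligible, for every progression.

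Notation is fixed in Section 2. Section 3 states the main theorem, deduces it from a bound for periodic sequences, and shows that the exponent in that bound is optimal. The periodic sequences are constructed in Section 4. Section 5 contains an inverse theorem for exponential sums over random products, and Section 6 uses it to prove the periodic bound.

\section{Basic definitions and standard estimates}

Let $\bN=\{1,2,\dots\}$ and $\bT=\bR/\bZ$. We write $e(x)=e^{2\pi ix}$, denote the distance from a real number $x$ to $\bZ$ by $\|x\|$, and denote Lebesgue measure on $\bT$ by $\meas$. The number of distinct prime factors of $n$ is $\omega(n)$.

\begin{definition}
For $f:\bN\to\bC$ and $N\in\bN$, the \emph{discrepancy} of $f$ on $[1,N]$ and on $\bN$ are
\[
D(f,N)=\max_{td\leq N}\Big|\sum_{n=1}^tf(dn)\Big|,\qquad D(f)=\sup_{N}D(f,N).
\]
\end{definition}

Three standard estimates will be used. If $\chi$ is a non-principal character modulo $q$, then $M_\chi(x)=\sum_{1\leq n\leq x}\chi(n)$, $x\geq0$, has period $q$, and the P\'olya--Vinogradov inequality \cite{mv} gives
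\begin{equation}\label{e:pv}
|M_\chi(x)|\ll\sqrt q\log q.
\end{equation}
If $\mu$ is a finite positive measure on $\bT$ and $H\in\bN$, the Erd\H{o}s--Tur\'an inequality \cite{mon} gives, for every arc $A$,
\begin{equation}\label{e:et}
|\mu(A)-\mu(\bT)\meas(A)|\ll\frac{\mu(\bT)}H+\sum_{h=1}^H\frac1h\Big|\int e(hx)\,d\mu(x)\Big|.
\end{equation}
Finally, a binomial random variable $S$ satisfies Chernoff's bounds: $\bP(S>2a)\leq e^{-a/3}$ if $\bE S\leq a$, and $\bP(S<a/2)\leq e^{-a/8}$ if $\bE S=a$.

\section{Growth of the discrepancy}

Our main result is the following.

\begin{theorem}\label{t:main}
There exists $f:\bN\to\bR$ such that $|f(n)|\geq1$ for all $n$, $|f(n)|\to1$ as $n\to\infty$, and
\[
D(f,N)\leq(\log N)^{1/2+o(1)}\quad\text{as }N\to\infty.
\]
\end{theorem}

It rests on a statement about periodic sequences, which is proved in Sections 4--6. A sequence with period $K$ and finite discrepancy must vanish at the multiples of $K$, so these have to be excluded from any condition on its modulus.

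\begin{theorem}\label{t:periodic}
For every $\ee\in(0,1/10)$ there is $Q_0(\ee)$ with the following property. Let $Q\geq Q_0(\ee)$ be an integer and let $K$ be the product of the primes in $(Q,2Q]$. Then there is a real sequence $f_Q$ with period $K$ such that
\[
\big||f_Q(n)|-1\big|\leq2Q^{-\ee}\quad\text{whenever }K\nmid n,\qquad\text{and}\qquad D(f_Q)\leq Q^{1/2+3\ee}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $N_j=2^{2^j}$ and $Q_j=\lceil2\log N_j\rceil$. Let $\ee_j$ tend to $0$ so slowly that $z_j:=Q_j^{-\ee_j}\to0$ and $Q_j\geq Q_0(\ee_j)$ for all large $j$. By the prime number theorem, the period $K$ in Theorem \ref{t:periodic} satisfies $\log K\sim Q$. Hence there is $j_0$ such that, for $j>j_0$, Theorem \ref{t:periodic} applies to $(\ee_j,Q_j)$, the period of $f_{Q_j}$ exceeds $N_j$, and $z_j\leq1/4$. Define $f(n)=1$ for $n\leq N_{j_0}$, and
\[
f(n)=\frac{f_{Q_j}(n)}{1-2z_j}\qquad\text{for }N_{j-1}<n\leq N_j,\ j>j_0.
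\]
Then $|f(n)|\geq1$ and $|f(n)|\to1$. The sum of $f_{Q_j}$ over the part of a homogeneous progression lying in $(N_{j-1},N_j]$ is a difference of two sums bounded by $D(f_{Q_j})$. So for $N_{k-1}<N\leq N_k$,
\[
D(f,N)\leq N_{j_0}+4\sum_{j_0<j\leq k}Q_j^{1/2+3\ee_j}\leq Q_k^{1/2+o(1)}.
\]
Since $Q_k\ll\log N$, the theorem follows.
\end{proof}

\begin{remark}
If $\ee_j=\ee$ is kept fixed, the same proof gives a real sequence with $1\leq|f(n)|\leq1+O((\log 2n)^{-\ee})$ and $D(f,N)\ll(\log N)^{1/2+3\ee}$.
\end{remark}

In terms of the period, Theorem \ref{t:periodic} provides sequences with discrepancy at most $(\log K)^{1/2+o(1)}$. The next proposition shows that this exponent cannot be lowered.

\begin{proposition}\label{p:lower}
Let $f:\bZ\to\bC$ have period $K\geq3$, and suppose that $|f(n)|\geq1/2$ whenever $K\nmid n$. Then $D(f)\gg\sqrt{\log K/\log\log K}$.
\end{proposition}

\begin{proof}
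Assume that $D=D(f)$ is finite, and let $p^a$, $a\geq1$, be an exact prime power divisor of $K$. For $0\leq j<a$, the function $h_j(n)=f(p^{j-a}Kn)$ has period $p^{a-j}$ and mean zero. Write $h_j(n)=\sum_\xi\hat h_j(\xi)e(n\xi)$, where $\xi\in p^{j-a}\bZ/\bZ$. Let $\mu_{j,b}$ be the sum of $|\hat h_j(\xi)|^2$ over the $\xi$ with reduced denominator $p^b$. By Parseval's identity, $\sum_{b\geq1}\mu_{j,b}\geq\frac14(1-\frac1p)\geq\frac18$.

We have $\hat h_{j+1}(\eta)=\sum_{p\xi=\eta}\hat h_j(\xi)$, so Cauchy--Schwarz gives $\mu_{j+1,b}\leq p\mu_{j,b+1}$ for $b\geq1$. With $V_c=p^c\mu_{0,c}$, it follows that $\mu_{j,b}\leq p^{-b}V_{j+b}$. Summing over $j$ and $b$, we get
\[
\frac a8\leq\frac1{p-1}\sum_{c\geq1}V_c.
\]
On the other hand, if $p\nmid d$, Parseval's identity for the periodic function $t\mapsto\sum_{n\leq t}h_0(dn)$ gives
\[
D^2\geq\sum_{\xi\neq0}\frac{|\hat h_0(\xi)|^2}{|e(d\xi)-1|^2}.
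\]
Average this over the units $d$ modulo $p^a$. If $\xi$ has denominator $p^c$, then $d\xi=p^{-c}$ in $\bT$ for a proportion at least $p^{-c}$ of them. Hence $D^2\geq(2\pi)^{-2}\sum_cV_c$, and so $a(p-1)\leq32\pi^2D^2$. By Mertens' estimate,
\[
\log K\leq\sum_{p\leq1+32\pi^2D^2}\frac{32\pi^2D^2\log p}{p-1}\ll D^2\log(2+D).\qedhere
\]
\end{proof}

Proposition \ref{p:lower} uses periodicity, and we do not claim a matching lower bound for the arbitrary sequences allowed in Theorem \ref{t:main}.

\section{Construction of the periodic sequences}

From now on $\ee\in(0,1/10)$ is fixed and $Q$ is sufficiently large in terms of $\ee$. Implied constants may depend on $\ee$ and on nothing else. Let $\cP$ be the set of primes in $(Q,2Q]$, and put
\[
\Lambda=\log Q,\qquad z=Q^{-\ee},\qquad G=\exp(\Lambda^7),\qquad J=\lceil\exp(\Lambda^{10})\rceil.
\]

For $q\in\cP$, let $\ind$ denote the index modulo $q-1$ with respect to a fixed primitive root. Let $\sigma_q$ be the function with period $q-1$ which equals $1$ on $[0,\frac{q-1}2)$ and $-1$ on $[\frac{q-1}2,q-1)$. Let $w_q$ be an odd residue modulo $q-1$, to be chosen in Proposition \ref{p:choice}. Set $\psi_q(n)=\sigma_q(w_q\ind n)$ if $q\nmid n$, and $\psi_q(n)=0$ otherwise. The discrete Fourier expansion of $\sigma_q$ gives
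\[
\psi_q=\sum_rc_{q,r}\chi_{q,r},\qquad\chi_{q,r}(n)=e\Big(\frac{rw_q\ind n}{q-1}\Big)\quad(q\nmid n),\qquad|c_{q,r}|\leq\frac1{|r|},
\]
where $r$ runs over the odd integers in $(-\frac{q-1}2,\frac{q-1}2]$. The coefficients do not depend on $w_q$, and $\sum_r|c_{q,r}|\ll\Lambda$. Each $\chi_{q,r}$ is an odd Dirichlet character modulo $q$, and hence non-principal.

\begin{definition}\label{d:f}
With $\nu_q(n)=\#\{p\in\cP:p<q,\ p\nmid n\}$, let
\[
f_Q(n)=\sum_{q\in\cP}z^{\nu_q(n)}\psi_q(n).
\]
\end{definition}

This sequence has period $K$. If $K\nmid n$, its nonzero terms are $\pm1,\pm z,\pm z^2,\dots$, so $||f_Q(n)|-1|\leq z/(1-z)\leq2z$. It remains to bound the discrepancy.

Let $\{\xi_p\}_{p\in\cP}$ be independent random variables with $\bP(\xi_p=1)=z$ and $\bP(\xi_p=0)=1-z$. For $B\subset\cP$ define the random product $X_B=\prod_{p\in B}p^{\xi_p}$. Since $z<1/2$, unique factorization gives
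\begin{equation}\label{e:atom}
\max_x\bP(X_B=x)=(1-z)^{|B|}\leq e^{-z|B|}.
\end{equation}

\begin{proposition}\label{p:decomposition}
Let $d,t\in\bN$, and let $q_1<\dots<q_s$ be the primes of $\cP$ which do not divide $d$. Put
\[
\theta_i=\frac t{q_1\cdots q_i},\qquad L_i=X_{\{q_1,\dots,q_{i-1}\}},\qquad T_i(\chi)=\bE\big(\overline{\chi(L_i)}\,M_\chi(q_i\theta_iL_i)\big).
\]
Then
\begin{equation}\label{e:decomposition}
\Big|\sum_{n=1}^tf_Q(dn)\Big|\leq\sum_{i=1}^s\sum_r|c_{q_i,r}|\,|T_i(\chi_{q_i,r})|.
\end{equation}
\end{proposition}

\begin{proof}
The primes dividing $d$ contribute nothing to $f_Q(dn)$. Let $k_i=q_1\cdots q_{i-1}/L_i$. Then $k_i\mid n$ exactly when $\xi_{q_j}=1$ for all $j<i$ with $q_j\nmid n$, so $z^{\nu_{q_i}(dn)}=\bP(k_i\mid n)$. For a character $\chi$ modulo $q_i$, this gives
\[
\sum_{n=1}^tz^{\nu_{q_i}(dn)}\chi(dn)=\chi(d)\,\bE\big(\chi(k_i)M_\chi(t/k_i)\big)=\chi(dq_1\cdots q_{i-1})T_i(\chi).
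\]
Now expand each $\psi_{q_i}$ in characters.
\end{proof}

When $\theta_i$ is very close to a rational with small denominator, the cancellation in $T_i(\chi)$ has to come from the factor $\overline{\chi(L_i)}$. We choose the $w_q$ so that $\chi(X_B)$ can rarely be predicted from the size of $X_B$ and its residue to a given modulus.

\begin{definition}
For $g\in\bN$, the \emph{$g$-cell} of $x\in\bN$ is the pair $C_g(x)=(x\bmod g,\lfloor J\log_2x\rfloor)$. A character $\chi$ is called \emph{$(B,g)$-bad} if
\[
\rho(\chi;B,g):=\bE\big|\bE\big(\chi(X_B)\,\big|\,C_g(X_B)\big)\big|^2>\frac14.
\]
\end{definition}

\begin{proposition}\label{p:choice}
The residues $w_q$ can be chosen so that, for every $B\subset\cP$ with $\Lambda^{11}\leq z|B|\leq2\Lambda^{11}$ and every positive integer $g\leq G$,
\[
\sum_{q\in\cP\setminus B}W_q\leq Q^{3\ee/2},\qquad\text{where }W_q=\sum_{r:\ \chi_{q,r}\text{ is }(B,g)\text{-bad}}|c_{q,r}|.
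\]
\end{proposition}

\begin{proof}
Fix $B$ and $g$. Let $X=X_B$, and let $X'$ be a conditionally independent copy of $X$ given $C_g(X)$. Then $\rho(\chi;B,g)=\bE(\chi(X)\overline{\chi(X')})$. There are $\exp(O(\Lambda^{10}))$ possible cells, so by \eqref{e:atom},
\[
\bP(X=X')=\sum_{\text{cells }C}\ \sum_{x\in C}\frac{\bP(X=x)^2}{\bP(X\in C)}\leq\exp\big(O(\Lambda^{10})-\Lambda^{11}\big)\leq\frac1Q.
\]
If $X\neq X'$, then $|X-X'|<Q^{2|B|}$ has at most $2|B|$ prime factors in $\cP$. Therefore
\begin{equation}\label{e:collision}
\sum_{q\in\cP}\bP(X\equiv X'\bmod q)\leq2|B|+1.
\end{equation}

Choose the $w_q$ independently and uniformly among the odd residues, and write $\bE_w$ for the corresponding expectation. Let $q\notin B$. Since $\rho\geq0$, the average over odd residues is at most twice the average over all residues. Thus
\[
\bE_w\rho(\chi_{q,r};B,g)\leq2\,\bP\big(X^r\equiv(X')^r\bmod q\big)\leq2\gcd(r,q-1)\,\bP(X\equiv X'\bmod q).
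\]
The second inequality is Cauchy--Schwarz within each cell, because the $r$-th power map on the units modulo $q$ is $\gcd(r,q-1)$-to-one. By the divisor bound,
\[
\sum_r\frac{\gcd(r,q-1)}{|r|}\ll\Lambda\sum_{a\mid q-1}1\ll Q^{\ee/5}.
\]
Markov's inequality and \eqref{e:collision} now give $\sum_q\bE_wW_q\ll Q^{\ee/5}|B|$, so this sum is at most $Q^{5\ee/4}$.

The $W_q$ are independent and lie in $[0,\Lambda']$ for some $\Lambda'\ll\Lambda$. As $e^x\leq1+2x$ on $[0,1]$, the probability that $\sum_qW_q>Q^{3\ee/2}$ is at most
\[
\exp\Big(\frac{2Q^{5\ee/4}-Q^{3\ee/2}}{\Lambda'}\Big)\leq\exp(-Q^{4\ee/3}).
\]
The number of pairs $(B,g)$ is at most $G(2Q)^{2\Lambda^{11}Q^\ee}\leq\exp(Q^{5\ee/4})$, and a union bound finishes the proof.
\end{proof}

We fix such a choice of the $w_q$. It does not depend on $d$ or $t$.

\section{Exponential sums over random products}

Let $q_1<\dots<q_s$ be any primes from $\cP$. In this section we show that $\bE\,e(\alpha L_i)$, suitably conditioned on size, is small unless $\alpha$ is extremely close to a rational with small denominator. Put
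\[
m=\lceil\Lambda^2\rceil,\qquad n_0=\lceil\Lambda^5/z\rceil,\qquad n_u=2^{\lfloor(u-1)/m\rfloor}\lceil\Lambda^2/z\rceil\quad(u\geq1),
\]
and $i_0=\lceil\Lambda^{14}/z\rceil$. Fix $i$ with $i_0<i\leq s$. Cut $q_1,\dots,q_{i-1}$ into consecutive blocks $B_0,\dots,B_\ell$, with $|B_u|=n_u$ for $u<\ell$ and $1\leq|B_\ell|\leq n_\ell$. Writing $X_u=X_{B_u}$, we have $L_i=X_0X_1\cdots X_\ell$.

The first $m$ blocks with $zn_u\geq\Lambda^{11}$ will be called \emph{special}. They satisfy $zn_u<2\Lambda^{11}$ and lie among the first $O(\Lambda^{13}/z)$ primes of the list. Hence they precede $B_\ell$ and do not depend on $i$. In particular $\ell>m$. Since $n_{\ell-1}\leq Q$, we also have $\ell\leq2\Lambda^3$.

\begin{definition}
The \emph{type} is the random vector $(\lfloor\log_2X_u\rfloor)_{0\leq u\leq\ell}$. A value $y=(y_u)$ of the type is \emph{admissible} if $\bP(\lfloor\log_2X_u\rfloor=y_u)\geq Q^{-5}$ for every $u$. We then put $Y_u=2^{y_u}$, and write $\bP_y$ and $\bE_y$ for probability and expectation conditional on the type being $y$.
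\end{definition}

Under $\bP_y$ the $X_u$ are still independent, $Y_u\leq X_u<2Y_u$, and the law of each $X_u$ is at most $Q^5$ times its original law.

\begin{theorem}\label{t:inverse}
Let $y$ be admissible, and let $\alpha\in\bR$ satisfy $|\bE_y\,e(\alpha L_i)|\geq Q^{-6}$. Then there is an integer $g$ such that
\[
1\leq g\leq\exp(4\Lambda^6)\qquad\text{and}\qquad\|g\alpha\|\leq\frac1{Y_1\cdots Y_\ell}.
\]
\end{theorem}

We prepare the proof with four lemmas. The first records the sizes of the factors.

\begin{lemma}\label{l:size}
The type is admissible with probability at least $1-Q^{-3}$. If $y$ is admissible, then under $\bP_y$,
\[
X_u\leq Q^{3zn_u}\quad(u\leq\ell),\qquad X_u\geq(2Q)^{zn_u/3}\quad(u<\ell),\qquad L_i\geq(2Q)^{zi/6}.
\]
\end{lemma}

\begin{proof}
Each of the $\ell+1$ coordinates of the type takes $O(Q\Lambda)$ values, which gives the first assertion. Since $zn_u\geq\Lambda^2$, Chernoff's bounds show that, outside an event of probability less than $Q^{-5}$, we have $\omega(X_u)\leq2zn_u$, and also $\omega(X_u)\geq zn_u/2$ if $u<\ell$. So $[Y_u,2Y_u)$ contains a value of $X_u$ with these properties. Under $\bP_y$ it follows that $X_u<2(2Q)^{2zn_u}$, and that $X_u>\frac12Q^{zn_u/2}$ if $u<\ell$. These imply the stated bounds on $X_u$. Each of the four blocks before $B_\ell$ has at least $n_\ell/2$ elements, so $n_0+\dots+n_{\ell-1}\geq\frac23(i-1)\geq i/2$. This gives the bound on $L_i$.
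\end{proof}

\begin{lemma}\label{l:nonconcentration}
Let $y$ be admissible and $1\leq u<\ell$. If $g$ is an integer with no prime factor in $B_u$ and $Q^{240/\ee}\leq g\leq Q^{6zn_u}$, then $\bP_y(X_u\equiv a\bmod g)\leq g^{-\ee/40}$ for every $a$.
\end{lemma}

\begin{proof}
Let $j=\lfloor\log g/(20\Lambda)\rfloor$, so that $1\leq j\leq zn_u/3$ and $(2Q)^j<g$. By Lemma \ref{l:size}, only values of $X_u$ with $zn_u/3\leq\omega(X_u)\leq3zn_u$ occur under $\bP_y$. Condition the original law on $\omega(X_u)=v$ for some $v$ in this range. The prime factors of $X_u$ then form a uniform $v$-subset of $B_u$. Generate it by choosing $v-j$ primes first, and then a uniform $j$-subset of the remaining primes, of which there are at least $n_u/2$. Different $j$-subsets have different products, all smaller than $g$, and the product of the first $v-j$ primes is a unit modulo $g$. So at most one $j$-subset leads to the residue $a$, and the conditional probability is at most $(2j/n_u)^j\leq z^j$. Hence
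\[
\bP_y(X_u\equiv a\bmod g)\leq Q^5z^j\leq Q^6g^{-\ee/20}\leq g^{-\ee/40}.\qedhere
\]
\end{proof}

The one deep result that we use is Bourgain's multilinear estimate for arbitrary moduli (\cite{bou08}, announced in \cite{bou07}).

\begin{theorem}[Bourgain]\label{t:bourgain}
For every $\gamma>0$ there are $k\in\bN$ and $\kappa,\tau,C>0$ with the following property. Let $M\in\bN$, and let $A_1,\dots,A_k$ be sets of units modulo $M$ such that $|A_j|>M^\gamma$ and
\[
\#\{x\in A_j:x\equiv a\bmod g\}<g^{-\gamma}|A_j|
\]
for all $j$, all $a$, and all divisors $g$ of $M$ with $g>M^\kappa$. Then, for every $v$ coprime to $M$,
\[
\Big|\sum_{x_1\in A_1}\cdots\sum_{x_k\in A_k}e\Big(\frac{vx_1\cdots x_k}M\Big)\Big|\leq CM^{-\tau}|A_1|\cdots|A_k|.
\]
\end{theorem}

We need the usual extension from sets to probability measures.

\begin{lemma}\label{l:measures}
For every $\gamma>0$ there are $k\in\bN$ and $\kappa,\tau>0$ such that the following holds for all large $M$. Let $Z_1,\dots,Z_k$ be independent random units modulo $M$ with $\bP(Z_j\equiv a\bmod g)\leq g^{-\gamma}$ for all $j$, all $a$, and all $g\mid M$ with $g>M^\kappa$. Then $|\bE\,e(vZ_1\cdots Z_k/M)|\leq M^{-\tau}$ for every $v$ coprime to $M$.
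\end{lemma}

\begin{proof}
Take $k$ and $\kappa$ from Theorem \ref{t:bourgain} for $\gamma/2$; we may assume $\kappa<1$. Let $\mu$ be the law of one of the $Z_j$, and put $A_\lambda=\{x:\mu(x)>\lambda\}$. Then $\mu$ is the mixture of the uniform laws on the sets $A_\lambda$, with mixing measure $|A_\lambda|\,d\lambda$ on $(0,1)$. The uniform law on $A_\lambda$ is at most $\mu/(\lambda|A_\lambda|)$. So if $\lambda|A_\lambda|>M^{-\kappa\gamma/2}$, then $A_\lambda$ satisfies the hypotheses of Theorem \ref{t:bourgain} with $\gamma/2$; the bound on its cardinality is the case $g=M$. The other values of $\lambda$ have total weight at most
\[
\int_0^{M^{-2}}M\,d\lambda+\int_{M^{-2}}^1M^{-\kappa\gamma/2}\frac{d\lambda}\lambda=M^{-1}+2M^{-\kappa\gamma/2}\log M.
\]
Decompose all $k$ laws in this way, apply Theorem \ref{t:bourgain}, and decrease $\tau$.
\end{proof}

Let $k,\kappa,\tau$ be given by Lemma \ref{l:measures} for $\gamma=\ee/40$. Note that $k\leq m$, as $Q$ is large. For an admissible $y$ and $1\leq u\leq\ell$, define
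\[
F_u(\alpha)=\bE_y\,e(\alpha X_1\cdots X_u),\qquad\alpha\in\bT.
\]

\begin{lemma}\label{l:rational}
There is a constant $C_1=C_1(\ee)$ with the following property. Let $k<u\leq\ell$, and let $v/M$ be a reduced fraction such that $M\geq Q^{C_1}$ and $M$ divides a possible value of $X_u$ under $\bP_y$. Then $|F_u(v/M)|\leq Q^{-20}$.
\end{lemma}

\begin{proof}
The number $M$ is a product of distinct primes from $B_u$. Let $U=\gcd(M,X_u)$. Under the original law,
\[
\bE\,U^{\ee/2}=\prod_{p\mid M}(1-z+zp^{\ee/2})\leq2^{\omega(M)}\leq M^{\ee/20},
\]
and therefore $\bP_y(U>\sqrt M)\leq Q^5M^{-\ee/5}$.

Now fix $X_1,\dots,X_{u-k-1}$ and a value of $X_u$ with $U\leq\sqrt M$. The fraction $vX_1\cdots X_{u-k-1}X_u/M$ has reduced denominator $M'=M/U\geq\sqrt M$. For $1\leq j\leq k$ we have $n_u\leq2n_{u-j}$, so Lemma \ref{l:size} gives $M'\leq Q^{6zn_{u-j}}$. Moreover, $M'$ has no prime factor in $B_{u-j}$. If $C_1\geq480/(\kappa\ee)$, every divisor $g>(M')^\kappa$ of $M'$ is at least $Q^{240/\ee}$. By Lemma \ref{l:nonconcentration}, we may apply Lemma \ref{l:measures} to $X_{u-k},\dots,X_{u-1}$ modulo $M'$. We obtain
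\[
|F_u(v/M)|\leq Q^5M^{-\ee/5}+M^{-\tau/2},
\]
which is at most $Q^{-20}$ if $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
Let $\delta=Q^{-6}$ and $Y=Y_1\cdots Y_\ell$. For $k\leq u\leq\ell$ put
\[
\delta_u=\frac\delta4\Big(1+\frac u\ell\Big),\qquad E_u=\{\beta\in\bT:|F_u(\beta)|\geq\delta_u\}.
\]
We first show that $\meas(E_\ell)$ is not much larger than $1/Y$.

Let $k<u\leq\ell$, let $x$ be a possible value of $X_u$ under $\bP_y$, and let $\varphi\in\bT$. Consider the finite set $V=\{\beta\in E_u:x\beta=\varphi\}$. Choose unimodular numbers $\lambda_\beta$ with $\lambda_\beta F_u(\beta)=|F_u(\beta)|$. By Cauchy--Schwarz,
\[
\Big(\frac{\delta|V|}4\Big)^2\leq\bE_y\Big|\sum_{\beta\in V}\lambda_\beta e(\beta X_1\cdots X_u)\Big|^2\leq\sum_{\beta,\beta'\in V}|F_u(\beta-\beta')|.
\]
Each difference $\beta-\beta'$ is a rational whose denominator divides $x$. At most $Q^{2C_1}$ points of $\bT$ have denominator below $Q^{C_1}$, so Lemma \ref{l:rational} bounds the right-hand side by $|V|(Q^{2C_1}+Q^{-20}|V|)$. Hence $|V|\leq32Q^{2C_1+12}$. Integrating over $\varphi\in E_{u-1}$, we get
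\begin{equation}\label{e:fibre}
\meas\{\beta\in E_u:x\beta\in E_{u-1}\}\leq\frac{32Q^{2C_1+12}}x\meas(E_{u-1}).
\end{equation}
Since $F_u(\beta)=\bE_yF_{u-1}(X_u\beta)$ and $|F_{u-1}|\leq1$, every $\beta\in E_u$ satisfies
\[
\bP_y(X_u\beta\in E_{u-1})\geq\delta_u-\delta_{u-1}\geq Q^{-7}.
\]
Averaging \eqref{e:fibre} over $x=X_u$ and using Fubini's theorem, we find that $\meas(E_u)\leq Q^{O(1)}\meas(E_{u-1})/Y_u$. We iterate this down to $\meas(E_k)\leq1$. As $\ell\leq2\Lambda^3$, and $Y_u\leq\exp(4\Lambda^3)$ for $1\leq u\leq k$ by Lemma \ref{l:size}, the result is
\begin{equation}\label{e:small}
\meas(E_\ell)\leq\frac{\exp(O(\Lambda^4))}Y.
\end{equation}

We now bring in the block $B_0$. The hypothesis gives $\bE_y|F_\ell(\alpha X_0)|\geq\delta$, so $|F_\ell(\alpha X_0)|\geq3\delta/4$ with $\bP_y$-probability at least $\delta/4$. By \eqref{e:atom}, each value of $X_0$ has $\bP_y$-probability at most $Q^5\exp(-\Lambda^5)$. Hence $|F_\ell(\alpha x)|\geq3\delta/4$ for at least $\exp(\Lambda^5/2)$ integers $x\in[Y_0,2Y_0)$. The function $F_\ell$ has Lipschitz constant at most $2\pi2^\ell Y$, and $\delta_\ell=\delta/2$. So $E_\ell$ contains the arc of radius
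\[
\eta=\frac\delta{8\pi2^\ell Y}=\frac{\exp(-O(\Lambda^3))}Y
\]
around each of these points $\alpha x$. By \eqref{e:small} the arcs cannot be pairwise disjoint. Thus there are two such integers $x\neq x'$ with $\|(x-x')\alpha\|\leq2\eta\leq1/Y$. Take $g=|x-x'|$, and note that $g<Y_0\leq\exp(4\Lambda^6)$ by Lemma \ref{l:size}.
\end{proof}

Counting preimages under multiplication by means of orthogonality, as in \eqref{e:fibre}, is an idea from Host's proof of Rudolph's theorem \cite{hos}; a quantitative form appears in \cite{blmv}. Results in the spirit of Theorem \ref{t:inverse} were proved in \cite{bflm} for random matrix products, and in \cite{ein} for measures invariant under a multiplicative semigroup of polynomial growth. We do not use the statements of these papers.

\section{Discrepancy of the periodic sequences}

We return to the setting of Proposition \ref{p:decomposition}, with $d$ and $t$ fixed, and apply Section 5 to the primes $q_1<\dots<q_s$ of $\cP$ not dividing $d$. Let $i_0<i\leq s$. An admissible type $y$ is called \emph{minor} if
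\[
\big|\bE_y\,e\big((h\theta_i+a/q_i)L_i\big)\big|<Q^{-6}\qquad\text{for all integers $a$ and $h$ with }1\leq h\leq Q^3,
\]
and \emph{major} otherwise. Major types force $\theta_i$ to be close to a rational. The next lemma shows that few denominators are needed as $i$ varies.

\begin{lemma}\label{l:major}
The integers in $(i_0,s]$ can be partitioned into $O(\Lambda/z)$ intervals $I$, each equipped with a positive integer $g_I\leq G$, so that the following holds. If $i\in I$ has a major type, then
\[
\theta_i=\frac{b_i}{g_I}+\beta_i
\]
with $b_i\in\bZ$, and $|\beta_i|L_i\leq G$ on the event that the type is major.
\end{lemma}

\begin{proof}
Call $i$ \emph{resonant} if $\theta_i$ is within $G(2Q)^{-zi/6}$ of a fraction with denominator at most $G$. Since $zi\geq\Lambda^{14}$,
\begin{equation}\label{e:unique}
G(2Q)^{-zi/12}<\tfrac12G^{-2}.
\end{equation}
In particular this fraction is unique. Let $g_i$ be its reduced denominator.

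Suppose that $y$ is a major type for $i$, and let $h$ and $a$ violate the condition for a minor type. Theorem \ref{t:inverse} gives $g\leq\exp(4\Lambda^6)$ with $\|gq_ih\theta_i\|\leq q_i/(Y_1\cdots Y_\ell)$. So $\theta_i$ differs from a fraction with denominator $gq_ih\leq G$ by some $\beta$ with $|\beta|\leq1/(Y_1\cdots Y_\ell)$. Under $\bP_y$ we have $|\beta|L_i\leq2^{\ell+1}Y_0\leq G$. Together with the lower bound on $L_i$ in Lemma \ref{l:size}, this shows that $i$ is resonant. By uniqueness, $\beta=\beta_i$ is the same for all major types.

Partition $(i_0,s]$ into $O(\Lambda/z)$ intervals $I$ with $\max I\leq(1+z/12)\min I$. Suppose that $i<i'$ are resonant and lie in the same interval. Then $\theta_i=q_{i+1}\cdots q_{i'}\theta_{i'}$, and the integer factor is at most $(2Q)^{zi/12}$. Hence $\theta_i$ is within $G(2Q)^{-zi/12}$ of a fraction with denominator $g_{i'}$, and \eqref{e:unique} gives $g_i\mid g_{i'}$. We take $g_I=g_{i'}$ for the largest resonant $i'\in I$, and $g_I=1$ if there is none.
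\end{proof}

\begin{proposition}\label{p:good}
Let $i\in I$, and let $\chi$ be a non-principal character modulo $q_i$ which is not $(B,g_I)$-bad for any special block $B$. Then $|T_i(\chi)|\ll Q^{-2}$.
\end{proposition}

\begin{proof}
Write $q,\theta,L,g$ for $q_i,\theta_i,L_i,g_I$. Let $\cG$ be the $\sigma$-field generated by the cells $C_g(X_u)$ of the special blocks and by the values $X_u$ of all other blocks. The type and the residue of $L$ modulo $g$ are $\cG$-measurable. By independence of the blocks and the hypothesis on $\chi$,
\[
\bE\big|\bE(\chi(L)\,|\,\cG)\big|=\prod_{B_u\text{ special}}\bE\big|\bE\big(\chi(X_u)\,\big|\,C_g(X_u)\big)\big|\leq2^{-m}\leq Q^{-3}.
\]
Consequently,
\begin{equation}\label{e:measurable}
\bE\big(\overline{\chi(L)}\,\Phi\big)\ll Q^{-2}\qquad\text{whenever $\Phi$ is $\cG$-measurable and }|\Phi|\leq q.
\end{equation}
We split $T_i(\chi)$ according to the type. As $|M_\chi|\leq q$, the types which are not admissible contribute $O(Q^{-2})$ by Lemma \ref{l:size}.

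Let $y$ be minor. For each residue $b$ modulo $q$, define a measure on $\bT$ by $\mu_b(A)=\bP_y(L\equiv b\bmod q,\ \theta L\in A)$. Detecting the congruence with additive characters shows that $|\int e(hx)\,d\mu_b(x)|\leq Q^{-6}$ for $1\leq h\leq Q^3$. For $0\leq x<1$ we have
\[
M_\chi(qx)=\sum_{n=1}^{q-1}\chi(n)\mathbf 1_{[n/q,1)}(x).
\]
We apply \eqref{e:et} with $H=Q^3$ to each of these arcs and sum over $b$. With $\overline M=\int_0^1M_\chi(qx)\,dx$, this gives
\[
\bE_y\big(\overline{\chi(L)}M_\chi(q\theta L)\big)=\overline M\,\bE_y\overline{\chi(L)}+O\big(qQ^{-3}+q^2Q^{-6}\Lambda\big).
\]
By \eqref{e:measurable}, with $\Phi$ equal to $\overline M$ times the indicator that the type is minor, the minor types contribute $O(Q^{-2})$ in total.

It remains to treat the major types, if there are any. Put $\lambda=gq\beta_i$. Then
\[
\lfloor q\theta L\rfloor=\Big\lfloor\frac{qb_iL+\lfloor\lambda L\rfloor}g\Big\rfloor.
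\]
Since $M_\chi(x)$ depends only on $\lfloor x\rfloor$ modulo $q$, there is a function $\Psi$ with $|\Psi|\leq q$ such that
\[
M_\chi(q\theta L)=\Psi(L\bmod g,\lfloor\lambda L\rfloor).
\]
Let $L'$ be the least value of $L$ on the given atom of $\cG$, so that $0\leq\log L-\log L'\leq m/J$. If we replace $\lfloor\lambda L\rfloor$ by $\lfloor\lambda L'\rfloor$, the contribution of the major types becomes $O(Q^{-2})$ by \eqref{e:measurable}. It therefore suffices to show that
\begin{equation}\label{e:jump}
\bP\big(\text{the type is major and }\lfloor\lambda L\rfloor\neq\lfloor\lambda L'\rfloor\big)\leq Q^{-3}.
\end{equation}

On this event $\lambda\neq0$, and $|\lambda|L\leq G^3$ by Lemma \ref{l:major}. A nonzero integer lies between $\lambda L'$ and $\lambda L$, so $\log L$ is within $m/J$ of $\log(n/|\lambda|)$ for some integer $1\leq n\leq G^3$. Let $B$ consist of the first $\lceil\Lambda^8/z\rceil$ primes $q_j$. Then $L$ is the product of $X_B$ and an independent factor. By Chernoff's bound, $X_B\leq\exp(4\Lambda^9)$ outside an event of probability $\exp(-\Lambda^8/3)$. The logarithms of distinct positive integers of at most this size differ by at least $\exp(-4\Lambda^9)>2m/J$. With \eqref{e:atom}, it follows that $\log L$ falls in any given interval of length $2m/J$ with probability at most $2\exp(-\Lambda^8/3)$. The probability in \eqref{e:jump} is thus at most $2G^3\exp(-\Lambda^8/3)\leq Q^{-3}$.
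\end{proof}

\begin{proof}[Proof of Theorem \ref{t:periodic}]
The period and the modulus of $f_Q$ were checked after Definition \ref{d:f}. Fix $d$ and $t$, and split the right-hand side of \eqref{e:decomposition} into three parts. By \eqref{e:pv}, we always have $|T_i(\chi_{q_i,r})|\ll\sqrt Q\,\Lambda$. Hence the terms with $i\leq i_0$ contribute
\[
\ll i_0\sqrt Q\,\Lambda^2\ll Q^{1/2+\ee}\Lambda^{16}.
\]
Next take the terms with $i>i_0$ for which $\chi_{q_i,r}$ is $(B,g_I)$-bad for some special block $B$, where $I$ is the interval containing $i$. We apply Proposition \ref{p:choice} to each of the $O(m\Lambda/z)$ pairs $(B,g_I)$. These terms contribute
\[
\ll\frac{m\Lambda}z\,Q^{3\ee/2}\sqrt Q\,\Lambda\ll Q^{1/2+5\ee/2}\Lambda^4.
\]
By Proposition \ref{p:good}, the remaining terms contribute $O(\Lambda/Q)$. All three bounds are uniform in $d$ and $t$, so $D(f_Q)\leq Q^{1/2+3\ee}$ for $Q$ large enough.
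\end{proof}

\begin{thebibliography}{99}

\bibitem{blo} Bloom, T. F. Erd\H{o}s Problem \#67. \texttt{https://www.erdosproblems.com/67}.

\bibitem{bcc} Borwein, P., Choi, S. K. K. and Coons, M. (2010). Completely multiplicative functions taking values in $\{-1,1\}$. {\it Transactions of the American Mathematical Society}, 362(12), 6279--6291.

\bibitem{bou07} Bourgain, J. (2007). Sum-product theorems and exponential sum bounds in residue classes for general modulus. {\it Comptes Rendus Math\'ematique}, 344(6), 349--352.

\bibitem{bou08} Bourgain, J. (2008). The sum-product theorem in $\bZ_q$ with $q$ arbitrary. {\it Journal d'Analyse Math\'ematique}, 106, 1--93.

\bibitem{bflm} Bourgain, J., Furman, A., Lindenstrauss, E. and Mozes, S. (2011). Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus. {\it Journal of the American Mathematical Society}, 24(1), 231--280.

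\bibitem{blmv} Bourgain, J., Lindenstrauss, E., Michel, P. and Venkatesh, A. (2009). Some effective results for $\times a\times b$. {\it Ergodic Theory and Dynamical Systems}, 29(6), 1705--1722.

\bibitem{ein} Einsiedler, M. and Fish, A. (2010). Rigidity of measures invariant under the action of a multiplicative semigroup of polynomial growth on $\bT$. {\it Ergodic Theory and Dynamical Systems}, 30(1), 151--157.

\bibitem{erd57} Erd\H{o}s, P. (1957). Some unsolved problems. {\it Michigan Mathematical Journal}, 4, 291--300.

\bibitem{erd64} Erd\H{o}s, P. (1964). Problems and results on diophantine approximations. {\it Compositio Mathematica}, 16, 52--65.

\bibitem{hos} Host, B. (1995). Nombres normaux, entropie, translations. {\it Israel Journal of Mathematics}, 91, 419--428.

\bibitem{mon} Montgomery, H. L. (1994). {\it Ten lectures on the interface between analytic number theory and harmonic analysis}. American Mathematical Society.

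\bibitem{mv} Montgomery, H. L. and Vaughan, R. C. (2007). {\it Multiplicative number theory I. Classical theory}. Cambridge University Press.

\bibitem{tao} Tao, T. (2016). The Erd\H{o}s discrepancy problem. {\it Discrete Analysis}, 2016:1.

\end{thebibliography}
\end{document}
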